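\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{satz}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Ha{\mathbb H}
\newcommand\E{\mathbf E}
\newcommand\eps{\varepsilon}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\diam}{diam}

\title{Constant coefficients in the chordal Loewner equation\\ for locally connected hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many slits with disjoint closures can be generated by the chordal Loewner equation with constant coefficients and continuous driving functions. We extend this theorem to every locally connected hull, the coefficients now forming a probability measure. For trees the coefficients determine the driving functions, and for at most three slits, which may share starting points or initial arcs, the coefficients are unique. Infinitely many disjoint slits have constant coefficients if they accumulate only on the real line, but in general they do not.
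\end{abstract}

\section{Introduction}

A \emph{hull} is a bounded, relatively closed subset $A$ of the upper half-plane $\Ha$ such that $\Ha\setminus A$ is a simply connected domain. Let $g_A:\Ha\setminus A\to\Ha$ be the conformal map with $g_A(z)=z+\hcap(A)/z+\dots$ at $\infty$, and let $f_A=g_A^{-1}$. A \emph{slit} is a set $\gamma(0,1]\subset\Ha$, where $\gamma$ is a simple curve with $\gamma(0)\in\R$.

By the theorem of Kufarev, Sobolev and Spory\v{s}eva, a slit parameterized by $\hcap\gamma(0,t]=2t$ satisfies the one-slit equation $\dot g_t=2/(g_t-U(t))$, where $g_t=g_{\gamma(0,t]}$ and $U(t)=g_t(\gamma(t))$ is continuous; see \cite[Section 4.1]{Law}. Several slits can grow at many different relative speeds. The following result of Schlei\ss inger \cite[Theorem 3.6.2]{Sch}, see also Roth and Schlei\ss inger \cite{RS}, says that constant speeds suffice.

\begin{satz}
Let $K$ be the union of $n$ slits with pairwise disjoint closures, $\hcap(K)=2T$. Then there are positive numbers $\lambda_1,\dots,\lambda_n$ with sum $1$ and continuous functions $U_1,\dots,U_n:[0,T]\to\R$ such that the solution of
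\begin{equation}\label{multi}
\dot g_t(z)=\sum_k\frac{2\lambda_k}{g_t(z)-U_k(t)},\qquad g_0(z)=z,
\end{equation}
satisfies $g_T=g_K$.
\end{satz}

These references also state that the $\lambda_k$ and $U_k$ are unique, and they give the proofs for $n=2$. The estimates there depend on the separation of the slits. In \cite[Section 3.6.5]{Sch} it is conjectured that common starting points can be allowed. We ask more generally:
\[
\textit{Which hulls can be generated with constant coefficients?}
\]
A hull may have uncountably many tips, so we regard the data in \eqref{multi} as a time-independent measure $\sum\lambda_k\delta_{U_k}$ on the space of driving functions.

\begin{definition}
Let $K$ be a hull with $\hcap(K)=2T>0$. A Borel probability measure $\lambda$ on $C([0,T],\R)$ is a \emph{coefficient measure} of $K$ if there are increasing hulls $K_t$ with $K_0=\emptyset$ and $K_T=K$ such that $g_t=g_{K_t}$ satisfies
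\begin{equation}\label{main}
\dot g_t(z)=\int\frac{2\,\lambda(dU)}{g_t(z)-U(t)}\qquad\text{for all }t\in[0,T],\ z\in\Ha\setminus K.
\end{equation}
In this case $\hcap(K_t)=2t$, and we write $f_t=g_t^{-1}$.
\end{definition}

We call $K$ \emph{locally connected} if $K\cup\R$ is locally connected. Equivalently, $f_K$ extends continuously to $\overline\Ha$, see \cite[Theorem 2.1]{Pom}.

\begin{theorem}\label{T1}
Every nonempty locally connected hull has a coefficient measure with compact support.
\end{theorem}

A \emph{forest} is a locally connected hull $K$ without interior points. Every $z\in K$ is then the end point of exactly one slit $\Gamma_z\subset K$, and $z$ is a \emph{tip} if this slit cannot be prolonged in $K$. Given a coefficient measure $\lambda$ of a forest, we call $\gamma_U(t)=f_t(U(t))$ the \emph{trace} of $U$. We say that $\lambda$ is \emph{simple} if almost every trace is an injective parameterization of a slit. The distribution $\nu$ of $\gamma_U(T)$ then plays the role of the vector $(\lambda_1,\dots,\lambda_n)$.

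\begin{theorem}\label{T2}
Let $K$ be a nonempty forest.
\begin{itemize}
\item[a)] $K$ has a simple coefficient measure with compact support. For every simple coefficient measure, $\nu$ is carried by the tips of $K$.
\item[b)] Any two simple coefficient measures $\lambda,\lambda'$ of $K$ satisfy
\[
\hcap(K_t\cup K_t')-2t\le 2t\,\sup_E|\nu(E)-\nu'(E)|,\qquad t\in[0,T],
\]
and $\nu=\nu'$ implies $\lambda=\lambda'$.
\end{itemize}
\end{theorem}

For finitely many slits, \eqref{main} reduces to \eqref{multi}, and no separation is needed.

\begin{theorem}\label{T3}
Let $\Gamma_1,\dots,\Gamma_n$ be slits, none contained in another, whose union $K$ is a hull.
\begin{itemize}
\item[a)] $K$ has a coefficient measure. Each one has the form $\sum_{k=1}^n\lambda_k\delta_{U_k}$, where $\lambda_k>0$ and the trace of $U_k$ parameterizes $\Gamma_k$. The numbers $\lambda_k$ determine the functions $U_k$.
\item[b)] If $n\le3$, then the coefficient measure is unique.
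\end{itemize}
\end{theorem}

One might hope to drop all hypotheses in Theorem \ref{T1}, or at least to allow $n=\infty$ in Theorem A. Both hopes fail.

\begin{theorem}\label{T4}\leavevmode
\begin{itemize}
\item[a)] Let the hull $K$ be the union of pairwise disjoint slits $\Gamma_1,\Gamma_2,\dots$, and suppose that every compact subset of $\Ha$ meets only finitely many of them. Then $K$ has a coefficient measure $\sum_{k=1}^\infty\lambda_k\delta_{U_k}$, where $\lambda_k>0$ and $U_k(0)$ is the starting point of $\Gamma_k$.
\item[b)] There is a hull which is a countable union of polygonal slits with pairwise disjoint closures and has no coefficient measure.
\end{itemize}
\end{theorem}

\begin{remark}
Constant coefficients go back to Prokhorov \cite{Pro}, who considered piecewise analytic slits in the disc; see \cite{BS1} for general disjoint slits in the radial setting. Starnes \cite{Sta} extended Theorem A to finitely many hulls with disjoint closures, each generated by one continuous driving function. Such hulls need not be locally connected, so his theorem and Theorem \ref{T1} do not contain each other. Time-dependent coefficients are studied in \cite{BS2} for branch points and in \cite{TT} for infinitely many slits. Constant coefficients are also a subject of B\"ohm's dissertation \cite{Boe}. We have not been able to compare with that work in detail, and claim no priority for mere existence in Theorem \ref{T3} a).
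\end{remark}

\begin{remark}
The combination of a bang-bang construction with precompactness of the driving functions is taken from \cite{Sch,RS}. Our precompactness proof is different and does not depend on the number or the separation of the slits. The map to which we apply Brouwer's theorem is familiar from Nash's proof of the existence of equilibria. Paths with constant marginal shares also occur in the theory of cost sharing \cite{Spr,WZ}.
\end{remark}

Section \ref{S2} collects standard facts and Section \ref{S3} proves precompactness. Existence is shown in Section \ref{S4}. Section \ref{S5} relates coefficient measures to half-plane capacity. This relation is used for uniqueness in Section \ref{S6} and for the counterexample in Section \ref{S7}.

\section{Hulls and half-plane capacity}\label{S2}

Throughout, $\hcap(K)=2T$, $\overline K\subset\{|z|<R\}$ and $I=[-R,R]$. For a bounded, relatively closed set $A\subset\Ha$, let $\tau_A$ be the first time at which a Brownian motion $W$ lies in $A\cup\R$. Put
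\[
v_A(z)=\Im z-\E^z[\Im W_{\tau_A}],\qquad F(A)=\tfrac12\lim_{y\to\infty}y\,\E^{iy}[\Im W_{\tau_A}].
\]
If $A$ is a hull, then $v_A=\Im g_A$ on $\Ha\setminus A$ and $F(A)=\hcap(A)/2$, see \cite[Proposition 3.41]{Law}. For $A\subset B$ the strong Markov property gives $v_B\le v_A$ and
\begin{equation}\label{markov}
F(B)-F(A)=\tfrac12\lim_{y\to\infty}y\,\E^{iy}[v_A(W_{\tau_B})].
\end{equation}

\begin{lemma}\label{cap}
There is a constant $C=C(R)$ such that the following holds for bounded, relatively closed subsets of $\Ha$.
\begin{itemize}
\item[a)] $F$ is increasing, and strictly increasing on hulls. If $A\subset A'$, then $F(A'\cup D)-F(A')\le F(A\cup D)-F(A)$.
\item[b)] For hulls $A\subset B$, the measure $\rho_{A,B}(du)=\frac1{2\pi}v_A(f_B(u))\,du$ has mass $F(B)-F(A)$, and
\[
g_B(z)-g_A(z)=\int_\R\frac{2\,\rho_{A,B}(du)}{g_B(z)-u},\qquad z\in\Ha\setminus B.
\]
\item[c)] For hulls $A\subset B$ and $z\in B\setminus A$ we have $\Im g_A(z)\le2\sqrt{F(B)-F(A)}$.
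\item[d)] Let $A\subset K$ be a hull. Then $|g_A(z)-z|\le3R$. A curve $\alpha\subset\Ha\setminus A$ of diameter $d\le2$ that starts on $A\cup\R$ satisfies $\diam g_A(\alpha)\le C\sqrt d$.
\item[e)] If $A\subset B\subset K$, $A\cup\R$ is connected, and $B$ lies within distance $d$ of $A\cup\R$, then $F(B)-F(A)\le C\sqrt d$.
\end{itemize}
\end{lemma}

\begin{proof}
These facts are standard. Monotonicity follows from \eqref{markov}. The inequality in a) holds because $\E^z[\Im W_{\tau_A}]/\Im z$ is the probability that a Brownian excursion from $z$ to $\infty$ hits $A$. Part b) is the Nevanlinna representation of $g_A\circ f_B$. Part c) says that the hull $L=g_A(B\setminus A)$ has height at most $2\sqrt{F(L)}$. For d), a consequence of Beurling's estimate, see \cite[Sections 3.4, 3.8]{Law}. In e), Beurling's estimate gives $v_A=O(\sqrt d)$ on $B$. The probability of hitting $B$ from $iy$ is $O(1/y)$, so \eqref{markov} applies.
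\end{proof}

We use basic facts on locally connected continua and dendrites, see \cite[Chapters VIII, X]{Nad}. Let $K$ be a forest. A Jordan curve in $K\cup I$ would enclose interior points of $K$, so $K\cup I$ is a dendrite. The subhulls of $K$ are exactly the relatively closed sets $A\subset K$ with $\Gamma_z\subset A$ for all $z\in A$. Finite unions and intersections of subhulls are therefore subhulls.

Write $w\preceq z$ if $w\in\overline{\Gamma_z}$, where $\overline{\Gamma_z}=\{z\}$ for real $z$. This order is closed, since nearby points of a dendrite are joined by a small arc. If both points belong to $A\cup I$ for a subhull $A$, then so does this arc. Hence the sets $A\cup I$ are uniformly locally connected. Normalized Riemann maps onto domains with uniformly locally connected complements are equicontinuous up to the boundary \cite[Section 2.2]{Pom}. Thus
\begin{equation}\label{equi}
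\{f_A : A\text{ a subhull of the forest }K\}\ \text{ is equicontinuous on compact subsets of }\overline\Ha.
\end{equation}
In particular, for a coefficient measure of a forest, $f_t(u)$ is jointly continuous and all traces are continuous.

A hull $Z$ that is a finite union of slits is called a \emph{finite forest}. If $Z\subset K$, then $Z\cup I$ is a finite tree.

\section{A precompactness statement}\label{S3}

Let $K$ be any hull and $Z\subset K$ a finite forest. A \emph{track} $\Lambda$ of $Z$ consists of a slit in $Z$ ending at a tip of $Z$, followed by a simple curve in $\Ha\setminus K$ tending to $\infty$. A subhull $A\subset Z$ meets $\Lambda$ in an initial piece. By Lemma \ref{cap} d), the curve $g_A(\Lambda\setminus A)$ starts at a point
\[
u_\Lambda(A)\in[-4R,4R].
\]
We call $\Lambda$ \emph{$(\eps,\eta)$-exposed} if, for every subhull $A\subset Z$, each subarc of $\Lambda\setminus A$ of diameter at least $\eps$ contains a point $z$ with $\Im g_A(z)\ge\eta$.

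\begin{lemma}\label{modulus}
Let $\Lambda$ be $(\eps,\eta)$-exposed, $\eta\le\eps\le1$. If $A\subset B$ are subhulls of $Z$ with $F(B)-F(A)<\eta^2/4$, then $|u_\Lambda(A)-u_\Lambda(B)|\le(3C+1)\sqrt\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{cap} c), the arc $\Lambda\cap(B\setminus A)$ has diameter less than $\eps$. An initial arc of $\Lambda\setminus B$ of diameter $\eps$ contains a point $z$ with $\Im g_B(z)\ge\eta$. Parts d) and b) of Lemma \ref{cap} give
\[
|g_B(z)-u_\Lambda(B)|\le C\sqrt\eps,\qquad |g_A(z)-u_\Lambda(A)|\le C\sqrt{2\eps},\qquad |g_A(z)-g_B(z)|\le\eta/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{exposed}
Let $K$ be locally connected. There are finite forests $Z_n\subset K$ with $F(Z_n)\to T$, and a track through each tip of each $Z_n$, with the following property: for every $\eps>0$ there is $\eta>0$ such that all these tracks are $(\eps,\eta)$-exposed.
\end{lemma}

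\begin{proof}
The set $X=I\cup\partial K=I\cup f_K([g_K(-R),g_K(R)])$ is a locally connected continuum. It lies in the boundary of the domain $\mathbb C\setminus(K\cup I)$. Hence $X$ contains no $\theta$-curve, since each complementary domain of a $\theta$-curve has only two of the three arcs in its boundary.

Take a dense sequence in $X\cap\Ha$ and put $Z_0=\emptyset$. We obtain $Z_n$ from $Z_{n-1}$ by following an arc in $X$ from the $n$-th point until it first meets $Z_{n-1}\cup I$. Each $Z_n$ is a finite forest, and $F(Z_n)\to F(X\cap\Ha)=T$ by Lemma \ref{cap} e). Every tip of $Z_n$ has the form $f_K(x)$ with $x\in\R$, and we prolong its slit by the ray $\{f_K(x+iy):y>0\}$.

Given $\eps$, choose $\delta>0$ such that points of $X$ at distance less than $\delta$ are joined by an arc in $X$ of diameter less than $\eps/6$. As $f_K$ is uniformly continuous, there is $\eta>0$ with
\[
|f_K(x+iy)-f_K(x)|\le\min\{\delta/2,\eps/3\}\qquad\text{for }x\in\R,\ 0\le y\le\eta.
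\]
We show that each track $\Lambda$ is $(2\eps,\eta/3)$-exposed. Let $A\subset Z_n$ be a subhull and let $\alpha\subset\Lambda\setminus A$ be an arc of diameter at least $2\eps$. If the part of $\alpha$ on the ray has diameter at least $\eps$, then it contains a point with $\Im g_A\ge\Im g_K\ge\eta$.

Otherwise $\alpha$ has a compact subarc $\beta\subset X$ containing three points at mutual distances at least $\eps/3$. Suppose that all three have distance less than $\delta$ from $A\cup\R$, and hence from $A\cup I$. Then three disjoint arcs in $X$ join the disjoint finite trees $\beta$ and $A\cup I$. This produces a $\theta$-curve in $X$, which is impossible. So some $z=f_K(x)\in\beta$ has distance at least $\delta$ from $A\cup\R$. By Harnack's inequality in the disc of radius $\delta$ about $z$,
\[
\Im g_A(z)\ge\tfrac13\Im g_A(f_K(x+i\eta))\ge\eta/3.\qedhere
\]
\end{proof}

\begin{lemma}\label{exposed2}
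Let $K$ be as in Theorem \ref{T4} a) and $Z_n=\Gamma_1\cup\dots\cup\Gamma_n$. Each $\Gamma_k$ can be prolonged to a track $\Lambda_k$ such that, for every $\eps>0$, there is $\eta=\eta(k,\eps)>0$ for which $\Lambda_k$ is $(\eps,\eta)$-exposed as a track of every $Z_n$, $n\ge k$.
\end{lemma}

\begin{proof}
Since $\Ha\setminus K$ is connected and dense in $\Ha$, a relatively closed set $A\subset K$ is a hull whenever $A\cup\R$ is connected. The tip of $\Gamma_k$ is accessible from $\Ha\setminus\Gamma_k$ and has a neighborhood meeting no other slit. So we can choose $\Lambda_k$, and we let it end with a vertical ray.

There are finitely many nondegenerate compact arcs $\alpha_j\subset\Lambda_k$ such that each subarc of $\Lambda_k$ of diameter at least $\eps$ contains some $\alpha_j$ or a point with $\Im g_K\ge1$. Let $H_j$ be the hull obtained from $K$ by removing all points of $\Lambda_k$ after the first point of $\alpha_j$. A subhull $A\subset Z_n$ that misses $\alpha_j$ is contained in $H_j$. At the last point of $\alpha_j$ we therefore have $\Im g_A\ge\Im g_{H_j}>0$.
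\end{proof}

\section{Proof of the theorems, Part I (Existence)}\label{S4}

We first grow the slits of a finite forest in turns.

\begin{lemma}\label{bang}
Let $Z$ be a finite forest whose tips belong to the slits $\Gamma_1,\dots,\Gamma_m$, and let $N\ge1$. There are a probability vector $(\lambda_1,\dots,\lambda_m)$ and increasing subhulls $A_t$, $0\le t\le F(Z)$, with $F(A_t)=t$ and the following property. The time interval consists of $N$ equal rounds, each round consists of $m$ steps, and the $k$-th step has length $\lambda_kF(Z)/N$ and adds only points of $\Gamma_k$.
\end{lemma}

\begin{proof}
The subhulls $A\subset Z$ form a compact space under the Hausdorff distance of the sets $A\cup I$, and $F$ is continuous on it by Lemma \ref{cap} e). For $h\ge0$ let $S_k(A,h)$ be the unique hull which is the union of $A$ with a possibly empty initial piece of $\Gamma_k$ and satisfies
\[
F(S_k(A,h))=\min\{F(A)+h,\ F(A\cup\Gamma_k)\}.
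\]
The map $S_k$ has a closed graph and is therefore continuous.

For a probability vector $\lambda$, start from $\emptyset$ and apply the maps $S_k(\cdot,\lambda_kF(Z)/N)$, $k=1,\dots,m$, in $N$ rounds. Call the result $A(\lambda)$ and put $r_k(\lambda)=F(A(\lambda)\cup\Gamma_k)-F(A(\lambda))$. By Brouwer's theorem,
\[
\lambda\mapsto\frac{\lambda+r(\lambda)}{1+\sum_kr_k(\lambda)}
\]
has a fixed point, and there $r=(\sum_kr_k)\lambda$.

Suppose that $r\ne0$. Then no slit with $\lambda_k>0$ has been completed, so every step has increased $F$ by the full amount $\lambda_kF(Z)/N$. Hence $F(A(\lambda))=F(Z)$, which gives $A(\lambda)=Z$ and $r=0$, a contradiction. Thus $r=0$ and $A(\lambda)=Z$. The increments add up to $F(Z)$, so again every step has added its full amount.
\end{proof}

Now take the forests $Z_n$ and their tracks $\Lambda_k^n$ from Lemma \ref{exposed} or Lemma \ref{exposed2}. In both cases $F(Z_n)\to T$; in the second case this follows from Lemma \ref{cap} e), as the heights of the slits tend to $0$. Apply Lemma \ref{bang} to $Z_n$ with $N=n$, put $A^n_t=Z_n$ for $F(Z_n)\le t\le T$, and define
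\[
U_k^n(t)=u_{\Lambda_k^n}(A_t^n),\qquad \lambda^n=\sum_k\lambda_k^n\,\delta_{U_k^n}.
\]
The functions $U_k^n$ are bounded by $4R$, and they are continuous by Lemma \ref{modulus}.

\begin{lemma}\label{limit}
If $\lambda^n\to\lambda$ weakly along a subsequence, then $\lambda$ is a coefficient measure of $K$, and $g_{A^n_t}\to g_t$ on $\Ha\setminus K$ along this subsequence.
\end{lemma}

\begin{proof}
The distribution of $U(t)$ under $\lambda$ is weakly continuous in $t$ and supported in $[-4R,4R]$. By \cite[Theorem 4.6]{Law}, the differential equation \eqref{main} with $g_0(z)=z$ therefore generates increasing hulls $K_t$ with $F(K_t)=t$. Here $\Ha\setminus K_t$ is the set of initial values whose solution stays in $\Ha$ up to time $t$.

Fix $z\in\Ha\setminus K$ and put $y=\Im g_K(z)$ and $w_n(t)=g_{A_t^n}(z)$. Then $\Im w_n\ge y$. During a step of the $k$-th slit, the one-slit equation gives $\dot w_n=2/(w_n-U_k^n)$. In particular $w_n$ is $(2/y)$-Lipschitz. Within a round, $2/(w_n-U_k^n)$ oscillates by at most
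\[
\frac2{y^2}\Big(\frac{2T}{ny}+\omega(U_k^n,T/n)\Big),
\]
where $\omega$ denotes the modulus of continuity. By tightness and boundedness, $\int\omega(U,T/n)\,\lambda^n(dU)\to0$. The $k$-th step occupies the fraction $\lambda^n_k$ of each round, and $F(Z_n)\to T$. Hence, uniformly in $t$,
\[
w_n(t)=z+\int_0^t\!\!\int\frac{2\,\lambda^n(dU)}{w_n(s)-U(s)}\,ds+o(1).
\]
Every uniform limit of the $w_n$ thus solves \eqref{main} on $[0,T]$ and has imaginary part at least $y$. It follows that $z\notin K_T$ and $w_n(t)\to g_t(z)$. So $K_T\subset K$, and equality holds because $F(K_T)=F(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{modulus} and \ref{exposed} and the Arzel\`a--Ascoli theorem, all $U_k^n$ lie in one compact subset of $C([0,T],\R)$. A subsequence of $(\lambda^n)$ converges weakly to a measure on this set, and Lemma \ref{limit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} a)]
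By Lemmas \ref{modulus} and \ref{exposed2} and a diagonal argument, we may assume that $\lambda_k^n\to\lambda_k$ and $U_k^n\to U_k$ uniformly for each $k$.

Let $J$ be a set of indices and $D=\bigcup_{k\in J}\Gamma_k$. By Lemma \ref{cap} a), a step with index in $J$ increases $F(A_t^n\cap D)$ at least as much as $F(A_t^n)$. Therefore
\[
F(Z_n)\sum_{k\in J}\lambda_k^n\le F(D).
\]
For $J=\{k:k>m\}$ the right side tends to $0$ as $m\to\infty$. Hence $\sum\lambda_k=1$ and $\lambda^n\to\sum\lambda_k\delta_{U_k}$ weakly, so Lemma \ref{limit} applies. For $J=\{j:j\ne k\}$ we have $F(D)<T$, which gives $\lambda_k>0$.
\end{proof}

\section{The dynamic interpretation of coefficient measures}\label{S5}

The following lemma says that the mass at work on a part of the hull is bounded by the capacity that this part would add on its own.

\begin{lemma}\label{dyn}
Let $\lambda$ be a coefficient measure of an arbitrary hull $K$, let $0\le s<t\le T$, and let $D\subset\Ha$ be relatively closed. Let $O\subset(s,t)\times\R$ be open, and suppose that $f_r(u)\in D\cup\R$ whenever $(r,u)\in O$ and the radial limit $f_r(u)$ exists. Then
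\[
\int_s^t\lambda\{U:(r,U(r))\in O\}\,dr\le F(K_s\cup(D\cap K_t))-F(K_s).
\]
\end{lemma}

\begin{proof}
For hulls $A\subset B$ put $B'=A\cup(D\cap B)$. On the event $W_{\tau_B}\in D$ we have $\tau_{B'}=\tau_B$. Conformal invariance and \eqref{markov} therefore give
\begin{equation}\label{onestep}
\rho_{A,B}\{u:f_B(u)\in D\cup\R\}=\tfrac12\lim_{y\to\infty}y\,\E^{iy}[v_A(W_{\tau_B});\,W_{\tau_B}\in D]\le F(B')-F(A).
\end{equation}
Let $s=t_0<\dots<t_N=t$ be equidistant and $M_N=\sum_j\delta_{t_j}\otimes\rho_{K_{t_{j-1}},K_{t_j}}$. Put $D_j=K_s\cup(D\cap K_{t_j})$. By \eqref{onestep} and Lemma \ref{cap} a),
\[
M_N(O)\le\sum_j\big(F(K_{t_{j-1}}\cup D_j)-F(K_{t_{j-1}})\big)\le\sum_j\big(F(D_j)-F(D_{j-1})\big)=F(D_N)-F(K_s).
\]
As $O$ is open, it remains to show that $M_N\to dr\,\mu_r(du)$ weakly, where $\mu_r$ is the distribution of $U(r)$.

The measures $M_N$ live on $[s,t]\times[-4R,4R]$, and their time marginals tend to Lebesgue measure. So every limit has the form $dr\,\tilde\mu_r(du)$. Summing the identities of Lemma \ref{cap} b) and passing to the limit, we get
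\[
g_{r'}(z)-g_s(z)=\int_s^{r'}\!\!\int\frac{2\,\tilde\mu_r(du)}{g_r(z)-u}\,dr,\qquad r'\in[s,t],\ z\in\Ha\setminus K.
\]
Comparison with \eqref{main} on a countable dense set of points $z$ shows that $\tilde\mu_r$ and $\mu_r$ have the same Cauchy transform for almost every $r$. Hence they are equal.
\end{proof}

\begin{corollary}\label{core}
Let $\lambda$ be a coefficient measure of a forest $K$, and let $D$ be a subhull. Then, for $s<t$,
\begin{align}
\int_s^t\lambda\{\gamma_U(r)\in D\cup\R\}\,dr&\le F(K_s\cup(D\cap K_t))-F(K_s),\label{upper}\\
\int_s^t\lambda\{\gamma_U(r)\notin D\cup\R\}\,dr&\ge F(K_t\cup D)-F(K_s\cup D).\label{lower}
\end{align}
\end{corollary}

\begin{proof}
Apply Lemma \ref{dyn} to the closed $\eps$-neighborhood of $D\cup\R$ in $\Ha$. For $O$ take the set of all $(r,u)$ such that $f_r(u)$ has distance less than $\eps$ from $D\cup\R$; it is open by \eqref{equi}. Since $K_s\cup(D\cap K_t)$ is a hull, compactness and Lemma \ref{cap} e) allow us to let $\eps\to0$. This proves \eqref{upper}. Subtracting \eqref{upper} from $t-s=F(K_t)-F(K_s)$ and using Lemma \ref{cap} a), we obtain \eqref{lower}.
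\end{proof}

We call a trace $\gamma$ \emph{fresh} at time $r$ if $\gamma(r)\notin\R\cup\bigcup_{s<r}K_s$.

\begin{lemma}\label{traces}
Let $\lambda$ be a coefficient measure of a forest $K$. For almost every $U$ the trace $\gamma=\gamma_U$ has the following properties.
\begin{itemize}
\item[a)] If $\gamma$ is nondecreasing with respect to $\preceq$, then it parameterizes the slit $\Gamma_e$, $e=\gamma(T)$, injectively. In this case, for all $r>0$, we have $\gamma(0,r]=\Gamma_e\cap K_r$, the point $\gamma(r)$ is a tip of $K_r$, and $U(r)$ is its only preimage under $f_r$.
\item[b)] If $K$ is a finite forest, then $\gamma$ is nondecreasing.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{upper} with $D=K_s$ and $t=T$ for all rational $s$. This shows that almost every trace is fresh at almost every time. Fix such a trace.

a) If $\gamma(r)\in K_s\cup\R$ for some $s<r$, then $\gamma[s,r]\subset K_s\cup\R$ by monotonicity, which is excluded. So $\gamma$ is fresh at all $r>0$. This gives injectivity and $\gamma(0,r]=\Gamma_e\cap K_r$. The points strictly above $\gamma(r)$ form an open subset of $K$. Removing them from $K_r$ leaves a hull that contains every $K_s$ with $s<r$, and this hull equals $K_r$ by strict monotonicity of $F$. Hence $\gamma(r)$ is a tip of $K_r$. A tip is not a cut point of $K_r\cup\R$, so it has only one preimage \cite[Proposition 2.5]{Pom}.

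b) Let $r<r'$ and $\gamma(r)\in\Ha$, and suppose that $\gamma(r)\not\preceq\gamma(r')$. Then $\gamma[r,r']$ contains a final arc of $\Gamma_{\gamma(r)}$. Choose an inner point of this arc that is not a branch point of $K$. It has a neighborhood in $K\cup\R$ that is contained in $K_r$. So $\gamma$ stays in $K_r$ during an interval of times after $r$, a contradiction. The times $r$ with $\gamma(r)\in\Ha$ are dense and the order is closed, so $\gamma$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} a)]
Let $\lambda$ be the measure constructed for Theorem \ref{T1}. Every $U$ in its support is a uniform limit of functions $U^n_{k_n}$ along the chosen subsequence. The point $f_{A_t^n}(U^n_{k_n}(t))$ is the starting point of $\Lambda^n_{k_n}\setminus A_t^n$, so it is nondecreasing in $t$. By Lemma \ref{limit} and \eqref{equi} it converges to $\gamma_U(t)$. Hence $\gamma_U$ is nondecreasing, and $\lambda$ is simple by Lemma \ref{traces} a).

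An injective parameterization of a slit in $K$ is always nondecreasing. So the statement on tips also follows from Lemma \ref{traces} a).
\end{proof}

\section{Proof of the theorems, Part II (Uniqueness)}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2} b)]
The function $G(s,t)=F(K_s\cup K_t')$ is Lipschitz by Lemma \ref{cap} a). Put
\[
E_{s,t}=\{e:\Gamma_e\cap K_s\not\subset K'_t\},\qquad E'_{s,t}=\{e:\Gamma_e\cap K'_t\not\subset K_s\}.
\]
These sets are disjoint, because the initial pieces of a slit are ordered by inclusion. Let $d=\sup_E|\nu(E)-\nu'(E)|$. By \eqref{lower} and Lemma \ref{traces} a), we have almost everywhere
\[
\partial_sG+\partial_tG\le\nu(E_{s,t})+\nu'(E'_{s,t})\le1+d.
\]
Integrate along the lines $t-s=c$ for almost every $c$ and let $c\to0$. This gives $G(t,t)\le(1+d)t$, the asserted estimate.

If $d=0$, then $K_t=K_t\cup K_t'=K_t'$ for all $t$. By Lemma \ref{traces} a), these hulls and the point $\gamma_U(T)$ determine $U$. So $\lambda$ and $\lambda'$ are carried by a common $\sigma$-compact set on which the continuous map $U\mapsto\gamma_U(T)$ is injective. As their images agree, $\lambda=\lambda'$.
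\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} a)]
$K$ is a finite forest with $n$ tips, and it has a coefficient measure by Theorem \ref{T1}. By Lemma \ref{traces}, every coefficient measure is simple and consists of at most one atom for each tip. With $D=\bigcup_{j\ne k}\Gamma_j$, \eqref{upper} gives $(1-\lambda_k)T\le F(D)<T$, so $\lambda_k>0$. The last statement is Theorem \ref{T2} b).
\end{proof}

For part b) we need the speed of the traces. Let $K$ be as in Theorem \ref{T3}, and number the slits so that the images of their tips under $g_K$ increase. Prolong them by rays as in Lemma \ref{exposed}. The resulting tracks reach $\infty$ in this order and do not meet again after separating. In particular, for each $z\in K$ the indices $j$ with $z\in\Gamma_j$ are consecutive.

Call $z\in K$ \emph{regular} if it is not a branch point. If a regular point $z$ is a tip of a subhull $A$, put
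\[
p(z,A)=\big[(g_A\circ f_{\Gamma_z})'(g_{\Gamma_z}(z))\big]^2.
\]
By \eqref{equi} and Schwarz reflection, $g_A\circ f_{\Gamma_z}$ is conformal in a disc about $g_{\Gamma_z}(z)$ whose radius can be chosen locally uniformly in $(z,A)$. Hence $p$ is positive and continuous.

A conformal map $h$ that is real on $\R$ near $u$ multiplies the capacity of slits shrinking to $u$ by $h'(u)^2+o(1)$, see \cite[Lemma 2.8]{LSW}. Consequently, as in \cite[Section 3.6.1]{Sch}: if the tip $z$ moves along $K$ and the rest of $A$ is fixed, then $F(A)$ has derivative $p(z,A)$ with respect to $F(\Gamma_z)$.

\begin{lemma}\label{speed}\leavevmode
\begin{itemize}
\item[a)] If $z$ is a regular tip of both $A$ and $A'\supset A$, then $p(z,A')\le p(z,A)$.
\item[b)] Let $n=3$, $A\subset A'$ and $A'\setminus A\subset\Gamma_3$. Let $z_1\in\Gamma_1$ and $z_2\in\Gamma_2$ be tips of $A$, each lying on only one of the three slits. Then
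\[
p(z_2,A')/p(z_2,A)\le p(z_1,A')/p(z_1,A).
\]
The same holds with the indices $1$ and $3$ exchanged.
\item[c)] Let $a_k$ be the traces of a coefficient measure, and put $\lambda[z]=\sum_{j:z\in\Gamma_j}\lambda_j$. Whenever $a_k(t)$ is regular, $0<t\le T$, we have
\[
\frac d{dt}F(\Gamma_{a_k(t)})=\frac{\lambda[a_k(t)]}{p(a_k(t),K_t)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $L=g_A(A'\setminus A)$. The chain rule gives $p(z,A')/p(z,A)=g_L'(g_A(z))^2$, and Lemma \ref{cap} b) gives
\[
\frac1{g_L'(x)}=1+\int\frac{2\,\rho_{\emptyset,L}(du)}{(g_L(x)-u)^2},\qquad x\in\R\setminus\overline L.
\]
So $0<g_L'\le1$, which is a). Moreover, $g_L'$ is decreasing to the left of $\overline L\cap\R$. In b) the three tracks are disjoint outside $A$. Hence $L$ is empty or a slit starting to the right of $g_A(z_2)$, and $g_A(z_1)<g_A(z_2)$. This proves b).

For c), let $s<s'$ be close to $t$ and put $\alpha=a_k(s,s']$. Applying \eqref{upper} with $D=K_{s'}\setminus\alpha$ and with $D=K_s\cup\alpha$, we find
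\[
F(K_{s'})-F(K_{s'}\setminus\alpha)\le\lambda[a_k(t)]\,(s'-s)\le F(K_s\cup\alpha)-F(K_s).
\]
As $s,s'\to t$, both outer terms equal $(p(a_k(t),K_t)+o(1))\big(F(\Gamma_{a_k(s')})-F(\Gamma_{a_k(s)})\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} b)]
Let $n\in\{2,3\}$. Consider two coefficient measures with coefficients $\lambda_k,\mu_k$, traces $a_k,b_k$ and hulls $A_t,B_t$. By part a), it suffices to show that the ratios $\varrho_k=\lambda_k/\mu_k$ are all equal.

Each $\theta_k=b_k^{-1}\circ a_k$ is an increasing homeomorphism of $[0,T]$. By Lemma \ref{speed} c), it is continuously differentiable outside a finite subset of $[0,T)$, with
\[
\dot\theta_k=r_kq_k,\qquad r_k(t)=\frac{\lambda[a_k(t)]}{\mu[a_k(t)]},\qquad q_k(t)=\frac{p(a_k(t),B_{\theta_k(t)})}{p(a_k(t),A_t)}.
\]
In particular,
\begin{equation}\label{end}
\theta_k(T)=T,\qquad\dot\theta_k(T)=\varrho_k.
\end{equation}
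For $n=3$ let $t_0<T$ be the last time at which two of the traces $a_k$ coincide, and $t_0=0$ if there is none. On $[0,t_0]$, $\theta_2$ equals $\theta_1$ or $\theta_3$. On $(t_0,T]$, each $a_k(t)$ lies on only one slit, so $r_k=\varrho_k$. We claim that, at a fixed time $t$:
\begin{itemize}
\item[(i)] If $\theta_k=\max_j\theta_j$, then $q_k\le1$. If $\theta_k=\min_j\theta_j$, then $q_k\ge1$.
\item[(ii)] Let $n=3$ and $t>t_0$. If $\theta_2=\max_j\theta_j$, then $q_2\le q_1,q_3$. If $\theta_2=\min_j\theta_j$, then $q_2\ge q_1,q_3$.
\end{itemize}
In (i) we have $B_{\theta_k}\supset A_t$ or $B_{\theta_k}\subset A_t$ respectively, so Lemma \ref{speed} a) applies. For (ii) put $H=\Gamma_{a_1(t)}\cup\Gamma_{a_2(t)}\cup\Gamma_{b_3(\theta_2(t))}$. If $\theta_2$ is maximal, then $A_t\subset H\subset B_{\theta_2}$ and $B_{\theta_1}\subset H$. Lemma \ref{speed} a) and b) give
\[
q_2\le\frac{p(a_2(t),H)}{p(a_2(t),A_t)}\le\frac{p(a_1(t),H)}{p(a_1(t),A_t)}\le q_1.
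\]
If $\theta_2$ is minimal, all inclusions and inequalities are reversed. The comparison with $q_3$ is symmetric. This proves (ii).

Now assume that the $\varrho_k$ are not all equal. After exchanging the two measures if necessary, we are in one of two cases.

\emph{Case 1: $\varrho_1\le\dots\le\varrho_n$ and $\varrho_1<\varrho_n$.} The $r_k(t)$ are weighted means of the $\varrho_j$ over blocks of consecutive indices, so they are nondecreasing in $k$. Put $\Psi=\max_{i\le j}(\theta_i-\theta_j)$. This function is continuous, locally Lipschitz outside a finite set, and $\Psi(0)=0$.

Consider a nonexceptional time with $\Psi>0$. If the pair $(1,n)$ is maximizing, then $\theta_1$ is maximal and $\theta_n$ is minimal, so $q_1\le q_n$ by (i). Otherwise $n=3$ and $t>t_0$. Then either $(1,2)$ is maximizing and $\theta_2$ is minimal, or $(2,3)$ is maximizing and $\theta_2$ is maximal, and (ii) applies. In all cases some maximizing pair $i<j$ satisfies $q_i\le q_j$, and hence $\dot\theta_i\le\dot\theta_j$.

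Thus $\dot\Psi\le0$ almost everywhere on $\{\Psi>0\}$, and $\Psi\equiv0$. But \eqref{end} implies $\theta_1>\theta_n$ just before $T$, a contradiction.

\emph{Case 2: $n=3$ and $\varrho_2>\max\{\varrho_1,\varrho_3\}$.} By \eqref{end}, both $\theta_1-\theta_2$ and $\theta_3-\theta_2$ are positive on some interval $(t_1,T)$. Choose $t_1\ge t_0$ minimal. By (ii), both differences are strictly decreasing on this interval, so they are positive at $t_1$ as well. Hence $t_1=t_0$. But at $t_0$ one of them vanishes, a contradiction.
\end{proof}

\section{A hull without constant coefficients}\label{S7}

We prove Theorem \ref{T4} b). In the example, each slit $\Gamma_k$ runs closely along the first $k$ of a sequence of vertical slits. The vertical slits turn out to have coefficient zero, and the coefficients of the $\Gamma_k$ are too small to add up to $1$.

\subsection{The construction}

For $j\ge1$ let $x_j=1-2^{-j}$ and $\Delta_j=\{x_j+iy:0<y\le2^{-j}\}$. Let $a_j<b_j<c_j$ divide $[x_j,x_{j+1}]$ into four equal parts. We will choose positive numbers $h_1>\eta_1>h_2>\eta_2>\dots$, each less than half of its predecessor, with $h_k<2^{-k-5}$.

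The slit $\Gamma_k$ rises from $-\eta_k$ vertically to the height $\eta_k$ and then runs to the right until it ends at $c_k+i\eta_k$. It stays at the height $\eta_k$ except for two rectangular detours for each $j\le k$:
\begin{itemize}
\item over $[x_j-\eta_k,x_j+\eta_k]$ it runs at the height $2^{-j}+\eta_k$,
\item over $[a_j,b_j]$ it runs at the height $h_k$.
\end{itemize}
Let $K=\bigcup_j\Delta_j\cup\bigcup_k\Gamma_k$ and $R=2$. The slits have pairwise disjoint closures. The $\Gamma_k$ accumulate only on $Y=\R\cup\bigcup_j\Delta_j$, so $K$ is relatively closed. A point of $\Ha\setminus K$ below some $\Gamma_k$ lies in the corridor between two consecutive ones, and each corridor is open at its right end. So $\Ha\setminus K$ is connected and $K$ is a hull. Each $\Gamma_k$ has positive distance from the rest of $K$, so every subhull meets it in an initial piece.

We choose the parameters recursively. Put $Q_k=[-1,c_k]\times(0,1]$ and $\kappa_k=F(Q_k\cup\Delta_{k+1})-F(Q_k)>0$, and take $h_k$ so small that
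\begin{equation}\label{hk}
C\sqrt{h_k}\le2^{-k-1}\kappa_k.
\end{equation}
There is $m_k>0$, depending only on $k$ and $h_k$, such that for all $j\le k$ and all subhulls $A\subset K$,
\begin{equation}\label{mk}
A\cap\Gamma_k\subset\{\Re z\le a_j\}\quad\Longrightarrow\quad\Im g_A(b_j+ih_k)\ge2\sqrt{m_k}.
\end{equation}
Indeed, go from $b_j+ih_k$ to $c_k+ih_k$ along the points whose distance from $Y$ in the maximum norm is $h_k$, and continue vertically to $c_k+10i$. In the right half-plane, the slits $\Gamma_l$ with $l<k$ have distance more than $2h_k$ from $Y$, and they end before $x_k$. Those with $l>k$ stay within $h_k/4$ of $Y$. So the path has distance at least $h_k/2$ from $A\cup\R$. Its length is bounded and $\Im g_A\ge4$ at its end. Now \eqref{mk} follows from Harnack's inequality.

Finally, take $\eta_k$ so small that
\begin{equation}\label{etak}
C\sqrt{\eta_k}\le m_k/k.
\end{equation}

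\subsection{Proof of Theorem \ref{T4} b)}

Assume that $\lambda$ is a coefficient measure of $K$. For real $x\notin\overline{K_t}$, the value $g_r(x)$ is defined by reflection and is continuous in $r\in[0,t]$.

\begin{lemma}\label{barrier}
Let $0\le s<t\le T$.
\begin{itemize}
\item[a)] If $x\in\R\setminus\overline{K_t}$, then for almost every $U$ the function $U(r)-g_r(x)$ has no zero in $[0,t]$.
\item[b)] Let $K_t=L\cup L'$ with $\overline L\cap\overline{L'}=\emptyset$, $\overline L\cap\R\subset(x,x')$ and $\overline{L'}\cap[x,x']=\emptyset$, where one of $x,x'$ may be infinite. Then
\[
(t-s)\,\lambda\{x<U(0)<x'\}\le F(K_s\cup L)-F(K_s).
\]
Moreover, $g_t$ maps curves ending on $L$ to curves ending in $(g_t(x),g_t(x'))$.
\end{itemize}
\end{lemma}

\begin{proof}
For a), apply Lemma \ref{dyn} with $D=\emptyset$ and $O=\{(r,u):0<r<t,\ g_r(x-\delta)<u<g_r(x+\delta)\}$ for small $\delta$. The graph of almost every $U$ spends no time in $O$, so by continuity it never enters $O$. The claim follows.

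In b), the set $(\overline{K_t}\cup\R)\setminus\{x,x'\}$ falls into the two separated sets $\overline L\cup(x,x')$ and $\overline{L'}\cup(\R\setminus[x,x'])$. For $r\le t$, the cluster values of $f_r$ over a component of $\R\setminus\{g_r(x),g_r(x')\}$ form a connected subset of their union. Those over $(g_r(x),g_r(x'))$ therefore lie in the first set, and the others in the second. Now use a) and Lemma \ref{dyn} with $D=L$.
\end{proof}

Choose $y_k\in(-\eta_k,-\eta_{k+1})$, put $y_0=-\infty$ and $\lambda_k=\lambda\{y_{k-1}<U(0)<y_k\}$. Lemma \ref{barrier} gives
\begin{equation}\label{weights}
\sum_k\lambda_k=\lambda\{U(0)<0\},\qquad\lambda_k(T-s)\le F(K_s\cup\Gamma_k)-F(K_s).
\end{equation}

\emph{Step 1: $\lambda\{0\le U(0)<1\}=0$.} Suppose that $N=\lambda\{0\le U(0)<b_j\}>0$ for some $j$. Fix $\xi_1<\xi_2<\xi_3$ in $(b_j,c_j)$, and put
\[
D=\Delta_1\cup\dots\cup\Delta_j,\qquad\sigma=\sup\{t\le T:\xi_3\notin\overline{K_t}\}.
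\]
Let $t<\sigma$. For large $n$, the sets $K_t\cap\Gamma_k$ with $k>n$ lie in $\{\Re z<\xi_3\}$. Apply Lemma \ref{barrier} b) to the interval $(y_n,\xi_3)$ and $L=K_t\cap(D\cup\bigcup_{k>n}\Gamma_k)$. This set lies within $h_n$ of $D\cup\R$. Letting $n\to\infty$ and using Lemma \ref{cap} e), we obtain
\begin{equation}\label{teeth}
N(t-r)\le F(K_r\cup D)-F(K_r)\qquad\text{for }r<t<\sigma.
\end{equation}

Suppose that $k\ge j$ and $b_j+ih_k\in K_t$ for some $t<\sigma$. Let $s>0$ be the infimum of the times $r$ with $a_j+i\eta_k\in K_r$. For $r<s$, \eqref{mk} and Lemma \ref{cap} c) give $t-r\ge m_k$. Hence $t-s\ge m_k$. For $r>s$, the set $D$ lies within $\eta_k$ of $K_r\cup\R$. So \eqref{teeth} and \eqref{etak} give $Nm_k\le m_k/k$, that is, $k\le1/N$.

Thus only finitely many $\Gamma_k$ enter the strip $b_j<\Re z<c_j$ before time $\sigma$. Some rectangle $P=(b_j,c_j)\times(0,\delta_0)$ is therefore disjoint from all $K_t$ with $t<\sigma$. The relative closure of their union is a subhull of $K_\sigma$ with the same capacity, so it equals $K_\sigma$. Hence $P\cap K_\sigma=\emptyset$, and in particular $\sigma<T$. By Lemma \ref{barrier} a), there is a function $U$ with $0\le U(0)<b_j$ and
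\begin{equation}\label{trap}
U(\sigma)<g_\sigma(\xi_1),\qquad U(t)>g_t(y_n)\quad\text{for all }n\ge1,\ t\in[0,T].
\end{equation}

Let $z=\xi_2+i\delta\in P\setminus K$ and $t>\sigma$. Since $\xi_3\in\overline{K_t}$, infinitely many of the points $\xi_2+i\eta_k$ belong to $K_t$. So the segment going down from $z$ first meets $K_t$ in a point of some $\Gamma_n$. Its image under $g_t$ has diameter at most $C\sqrt\delta$ by Lemma \ref{cap} d), and it ends to the left of $g_t(y_n)$ by Lemma \ref{barrier} b). Hence $U(t)>\Re g_t(z)-C\sqrt\delta$. Letting $t\downarrow\sigma$ and then $\delta\downarrow0$ gives $U(\sigma)\ge g_\sigma(\xi_2)>g_\sigma(\xi_1)$. This contradicts \eqref{trap}.

\medskip
\emph{Step 2: $\sum\lambda_k=1$.} Let $s_k$ be the infimum of the times $t$ at which $K_t$ contains a point $c_k+i\eta_l$ with $l\ge k$. Such a hull has height more than $1/2$, so $s_k\ge1/16$. For $t<s_k$, the hull $K_t$ splits into a part in $Q_k$ and a part in $\bigcup_{j>k}\Delta_j$. Fix $x\in(c_k,x_{k+1})$. Applying Lemma \ref{barrier} b) to $(x,\infty)$ and to $(-\infty,x)$, and letting $t\uparrow s_k$, we get
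\begin{equation}\label{split}
s_k\,\lambda\{U(0)\ge1\}\le F\Big(\bigcup_{j>k}\Delta_j\Big),\qquad s_k\,\lambda\{U(0)<0\}\le F(K\cap Q_k).
\end{equation}
As $k\to\infty$, the first inequality shows that $\lambda\{U(0)\ge1\}=0$. Together with Step 1 and \eqref{weights}, this gives $\sum\lambda_k=1$.

\medskip
\emph{Step 3: $\sum\lambda_k\le1/2$.} By Step 2, the second inequality in \eqref{split} reads $s_k\le F(K\cap Q_k)$. Lemma \ref{cap} a) yields
\[
T-s_k\ge F((K\cap Q_k)\cup\Delta_{k+1})-F(K\cap Q_k)\ge\kappa_k.
\]
For $s>s_k$, some $\Gamma_l$ with $l\ge k$ has already passed around $\Delta_1,\dots,\Delta_k$. So all of $\Gamma_k$ lies within $h_k$ of $K_s\cup\R$. From \eqref{weights}, Lemma \ref{cap} e) and \eqref{hk} we obtain
\[
\lambda_k\kappa_k\le C\sqrt{h_k}\le2^{-k-1}\kappa_k.
\]
Hence $\sum\lambda_k\le1/2$, in contradiction to Step 2.\qed

\section{Some remarks}

We first note an estimate for the coefficients, which extends the one for disjoint slits in \cite[Section 3.6.5]{Sch}.

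\begin{corollary}
For a simple coefficient measure of a forest $K$ and every subhull $D$, we have $2T\,\nu(D)\le\hcap(D)$. In particular, $\nu(K\setminus D)>0$ for every proper subhull $D$.
\end{corollary}

\begin{proof}
A nondecreasing trace that ends in $D$ stays in $D\cup\R$. Apply \eqref{upper} with $s=0$ and $t=T$.
\end{proof}

\begin{remark}
Theorem \ref{T1} cannot contain a uniqueness statement. As observed in \cite[Section 3.10.1]{Sch}, a Jordan hull such as a half-disc is generated by running through its boundary arc in either direction.
\end{remark}

\begin{remark}
Theorem \ref{T3} proves the existence part of the conjecture on common starting points for all $n$, and its uniqueness part for $n\le3$. We make no claim that the coefficients are unique for $n\ge4$, even for slits with disjoint closures. For $n>2$, the papers \cite{Sch,RS} refer to an induction which we have not been able to reconstruct, and Theorem A has not been used above.
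\end{remark}

\begin{thebibliography}{LSW01}
\small
\bibitem[B\"oh15]{Boe} C. B\"ohm, \emph{Loewner equations in multiply connected domains}, Dissertation, Universit\"at W\"urzburg, 2015.
\bibitem[BS13]{BS1} C. B\"ohm and S. Schlei\ss inger, \emph{Constant coefficients in the radial Komatu--Loewner equation for multiple slits}, arXiv:1311.2279.
\bibitem[BS16]{BS2} C. B\"ohm and S. Schlei\ss inger, \emph{The Loewner equation for multiple slits, multiply connected domains and branch points}, Ark. Mat. \textbf{54} (2016), 339--370.
\bibitem[Law05]{Law} G. F. Lawler, \emph{Conformally invariant processes in the plane}, Amer. Math. Soc., 2005.
\bibitem[LSW01]{LSW} G. F. Lawler, O. Schramm, and W. Werner, \emph{Values of Brownian intersection exponents. I}, Acta Math. \textbf{187} (2001), 237--273.
\bibitem[Nad92]{Nad} S. B. Nadler, \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.
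\bibitem[Pom92]{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
\bibitem[Pro93]{Pro} D. V. Prokhorov, \emph{Reachable set methods in extremal problems for univalent functions}, Saratov University, 1993.
\bibitem[RS17]{RS} O. Roth and S. Schlei\ss inger, \emph{The Schramm--Loewner equation for multiple slits}, J. Anal. Math. \textbf{131} (2017); arXiv:1311.0672.
\bibitem[Sch13]{Sch} S. Schlei\ss inger, \emph{Embedding problems in Loewner theory}, Dissertation, Universit\"at W\"urzburg, 2013; arXiv:1501.04507.
\bibitem[Spr98]{Spr} Y. Sprumont, \emph{Ordinal cost sharing}, J. Econom. Theory \textbf{81} (1998), 126--162.
\bibitem[Sta17]{Sta} A. Starnes, \emph{The Loewner equation for multiple hulls}, arXiv:1710.09301.
\bibitem[TT17]{TT} M. Technau and N. Technau, \emph{A Loewner equation for infinitely many slits}, Comput. Methods Funct. Theory \textbf{17} (2017).
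\bibitem[WZ02]{WZ} Y.-T. Wang and D. Zhu, \emph{Ordinal proportional cost sharing}, J. Math. Econom. \textbf{37} (2002), 215--230.
\end{thebibliography}

\end{document}
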